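\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\newcommand{\HC}{\textsf{HC}}
\newcommand{\SSEH}{\textsf{SSEH}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Round}{\mathrm{Round}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
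\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hierarchical Clustering:\\ $O\big(\sqrt{\log k/\lambda_{k+1}}\big)$-Approximation for Well-Clustered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hierarchical clustering arranges the vertices of a similarity graph in a binary tree, whose quality is commonly measured by Dasgupta's cost. Let $\lambda_i$ be the $i$th smallest eigenvalue of the normalised Laplacian. For graphs with $\lambda_k=O(k^{-12})$, Manghiuc and Sun~\cite{MS21} gave a polynomial-time $O(k^{22}/\lambda_{k+1}^{10})$-approximation algorithm. We remove the condition on $\lambda_k$ and improve the dependence on both parameters. We first show that sorting the vertices by degree already gives a $(4k/\lambda_{k+1})$-approximation. Our main result is a randomised polynomial-time $O\big(\sqrt{\log (k+1)/\lambda_{k+1}}\big)$-approximation, valid for all weighted graphs and all $k$. At $k=n-1$ this is the best known ratio $O(\sqrt{\log n})$ for general graphs. Finally, we obtain the ratio $O(1/\sqrt{\lambda_{k+1}})$ in $2^{O(k)}\poly(n)$ time, and prove that this is optimal up to an absolute constant for every fixed $k$ under the Small Set Expansion Hypothesis.
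\end{abstract}

\tableofcontents

\section{Introduction}

Hierarchical clustering (\HC) describes a data set at all resolutions at once, by a binary tree whose leaves are the data points. Dasgupta~\cite{Das16} turned the choice of this tree into an optimisation problem, in which a pair of points pays its similarity times the size of the smallest subtree containing both. On general $n$-vertex graphs the best known approximation ratio is $O(\sqrt{\log n})$, and the Small Set Expansion Hypothesis (\SSEH) rules out a constant ratio~\cite{CC17}.

Manghiuc and Sun~\cite{MS21} showed that a constant ratio is possible when the graph consists of a constant number of well-defined clusters. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of the normalised Laplacian. Their main theorem gives, for graphs with $\lambda_k=O(k^{-12})$, an $O(k^{22}/\lambda_{k+1}^{10})$-approximate tree in polynomial time. This paper asks what the right dependence on $k$ and $\lambda_{k+1}$ is.

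\subsection{Our contribution}

None of our algorithms needs an assumption on $\lambda_k$, on the degrees, or on the sizes of the clusters. We begin with an elementary result, which improves the theorem of~\cite{MS21} in both ratio and running time.

\begin{theorem}[informal statement of Theorem~\ref{thm:degree}]
The caterpillar tree that orders the vertices by degree is $(4k/\lambda_{k+1})$-approximate for every $k$, and can be built in $O(|E|+|V|\log|V|)$ time.
\end{theorem}

A loss linear in $k$ is unavoidable for caterpillar trees. Our main result reduces the loss to $\sqrt{\log k}$, and improves the dependence on $\lambda_{k+1}$ at the same time.

\begin{theorem}[informal statement of Theorem~\ref{thm:main}]
There is a randomised polynomial-time algorithm that, for every weighted graph and every $k$, returns an $O\big(\sqrt{\log(k+1)/\lambda_{k+1}}\big)$-approximate \HC\ tree.
\end{theorem}

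The running time is a fixed polynomial, independent of $k$. Since every graph has $\lambda_n\ge1$, the theorem contains the $O(\sqrt{\log n})$ bound of~\cite{CC17}, and it improves that bound whenever $\log(k+1)/\lambda_{k+1}=o(\log n)$ for some $k$. For the same reason, replacing $\sqrt{\log k}$ by $o(\sqrt{\log k})$ would improve the ratio for general graphs.

The algorithm never computes the clusters. For each size scale it solves a semidefinite program, and we prove that $4k$ small balls cover the solution apart from a set of small volume. We then round the covered and the uncovered vertices with two different random functions.

Our last result determines the dependence on $\lambda_{k+1}$.

\begin{theorem}[informal statement of Theorems~\ref{thm:few} and~\ref{thm:hard}]
An $O(1/\sqrt{\lambda_{k+1}})$-approximate \HC\ tree can be found in randomised $2^{O(k)}\poly(n)$ time. Conversely, assuming \SSEH, for every fixed $k$ and small $\lambda>0$ it is \textsf{NP}-hard to achieve the ratio $c/\sqrt\lambda$ on graphs with $\lambda_k=0$ and $\lambda_{k+1}\ge\lambda$. Here $c>0$ is an absolute constant.
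\end{theorem}

Thus, when $\lambda_{k+1}=\Omega(1)$, a constant ratio is achievable in polynomial time for $k=O(\log n)$ clusters, where~\cite{MS21} needs $k=O(1)$. Theorem~\ref{thm:few} also improves the ratio $O(1/\Phi_G^4)$ of~\cite{MS21} for graphs of conductance $\Phi_G$ to $O(1/\sqrt{\Phi_G})$, which is again optimal under \SSEH.

\subsection{Related work}

For general graphs, the ratio $O(\log^{3/2}n)$ of Dasgupta~\cite{Das16} was improved to $O(\log n)$ by Roy and Pokutta~\cite{RP17}, and to $O(\sqrt{\log n})$ by Charikar and Chatziafratis~\cite{CC17} and Cohen-Addad et al.~\cite{CKMM19}, who build on Arora, Rao and Vazirani~\cite{ARV09}. We take from~\cite{CC17} the view of a tree as one partition per size scale. The relaxation in Section~\ref{sec:main} is the spreading-metric relaxation of~\cite{KNS09,CC17}.

Beyond the worst case, Cohen-Addad et al.~\cite{CKM17} treated hierarchical stochastic block models. The algorithm of~\cite{MS21} rests on the decomposition of Oveis Gharan and Trevisan~\cite{GT14}, which Sun, Zhang and Zhou~\cite{SZZ26} recently accelerated. Laenen, Manghiuc and Sun~\cite{LMS23} obtained an $O(1)$-approximation in nearly-linear time for constant $k$, $\lambda_{k+1}=\Omega(1)$ and $\lambda_k=O(k^{-12})$, and gave a second algorithm under a regularity condition on the degrees. The result closest to our main theorem is due to Kapralov et al.~\cite{KKLMW}. They achieve the ratio $O(\sqrt{\log k}/\varphi^{O(1)})$ for \emph{bounded-degree} graphs made of $k$ clusters of \emph{comparable sizes}, with inner conductance $\varphi$ and outer conductance at most a small multiple of $\varphi^2$. Their algorithm estimates the cost in sublinear time from labelled seed vertices, which we do not attempt. Corollary~\ref{cor:inner} gives the ratio $O(\sqrt{\log (k+1)}/\varphi)$ from the bound on inner conductance alone. For a single expander, \cite{KKLMW} also relates the optimal cost to the degree sum used in Section~\ref{sec:degree}.

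Higher eigenvalues have been studied more extensively for Sparsest Cut. The known ratios include $O(k/\sqrt{\lambda_k})$ by spectral partitioning~\cite{KLLOT13}, and $O(1/\lambda_k)$ in time exponential in $k$~\cite{ABS15,GS13}. Oveis Gharan and Trevisan~\cite{GT13} achieve $O(\sqrt{\log k})$ on regular graphs when $\lambda_k$ exceeds the value of the relaxation by a factor of order $\log^{2.5}k$. The plan of covering a semidefinite solution by $O(k)$ balls is theirs. Their rounding needs balls of radius $O(1/\sqrt{\log k})$, while ours works with a constant radius. In this it resembles the local growth theorem of Chang, Naor and Ren~\cite{CNR24}, from which we take the idea of projecting only the centres of the balls. We prove all the rounding statements that we need directly, and credit further ingredients where they are used.

\subsection{Organisation}

Section~\ref{sec:pre} fixes notation and proves a lower bound on the optimal cost. Section~\ref{sec:degree} analyses the degree ordering, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:few} gives the algorithms for few clusters, and Section~\ref{sec:hard} the matching hardness result. Open questions are collected in Section~\ref{sec:conclusion}.

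\section{Preliminaries}\label{sec:pre}

Let $G=(V,E,w)$ be an undirected graph without loops, with $n\ge2$ vertices, $m$ edges and positive edge weights. We assume that every degree $d_u\triangleq\sum_v w_{uv}$ is positive. For $S\subseteq V$ let $\vol(S)\triangleq\sum_{u\in S}d_u$, and let $\partial(S)$ be the total weight of the edges leaving $S$. The conductance of a nonempty set is $\Phi_G(S)\triangleq\partial(S)/\vol(S)$, and $\Phi_G$ is its minimum over sets of volume at most $\vol(V)/2$. The graph $G\{S\}$ is the subgraph induced by $S$, with loops added to preserve the degrees.

A partition $\cP$ of $V$ \emph{separates} $u$ and $v$ if they lie in different parts, and $w(\cP)$ is the total weight of the edges whose endpoints it separates. The \emph{energy} of a map $y$ from $V$ to a Euclidean space is
\[
\cE(y)\triangleq\sum_{\{u,v\}\in E}w_{uv}\|y_u-y_v\|^2 .
\]

We follow the usual convention that eigenvectors and optimal solutions of semidefinite programs are computed exactly, and real random variables are sampled exactly, in polynomial time. The notation $\poly(n)$ includes a polynomial dependence on the bit length of the weights. Costs and running times of randomised algorithms are bounded in expectation. Independent repetitions turn these into bounds that hold with high probability.

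\subsection{Hierarchical clustering}

An \HC\ tree $\T$ of $G$ is a rooted binary tree with leaf set $V$. We identify a node with the set of leaves below it, and write $u\vee v$ for the lowest common ancestor of $u$ and $v$. Dasgupta's cost is
\[
\cost_G(\T)\triangleq\sum_{\{u,v\}\in E}w_{uv}\cdot|u\vee v|,
\]
and $\OPT_G$ is its minimum. A tree is \emph{$\alpha$-approximate} if its cost is at most $\alpha\cdot\OPT_G$.

For an integer $t\ge1$, let $C_t$ be the minimum of $w(\cP)$ over partitions $\cP$ whose parts have at most $t$ vertices, and set $C_0\triangleq C_1=\vol(V)/2$. The sequence $C_t$ is non-increasing and vanishes for $t\ge n$. Let $\cI\triangleq\{1,2,4,\dots,2^{\lfloor\log_2n\rfloor}\}$. The first inequality below is the level decomposition of~\cite{CC17}.

\begin{lemma}\label{lem:levels}
It holds that $\sum_{t\ge0}C_t\le\OPT_G$. Moreover, for every integer $k\ge1$,
\[
\sum_{t\in\cI}t\cdot C_{\lfloor t/k\rfloor}\le2k\cdot\OPT_G .
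\]
\end{lemma}

\begin{proof}
Fix an optimal tree, and let $W_t$ be the weight of the edges $\{u,v\}$ with $|u\vee v|>t$. Then $\OPT_G=\sum_{t\ge0}W_t$ and $W_0=C_0$. For $t\ge1$, the maximal nodes of size at most $t$ form a partition of weight $W_t$, so $W_t\ge C_t$. This proves the first inequality.

The intervals $(t/2,t]$ with $t\in\cI$ are disjoint, and each contains at least $t/2$ integers. By monotonicity, the second sum is at most $2\sum_{s\ge1}C_{\lfloor s/k\rfloor}\le2k\sum_{t\ge0}C_t$.
\end{proof}

\subsection{Graph partitioning}

Let $0=\lambda_1\le\dots\le\lambda_n\le2$ be the eigenvalues of the normalised Laplacian $\mathbf I-\mathbf D^{-1/2}\mathbf A\mathbf D^{-1/2}$, where $\mathbf A$ and $\mathbf D$ are the adjacency and degree matrices. Its trace is $n$, so $\lambda_n\ge1$. Throughout, $k$ is an integer with $1\le k<n$. The \emph{$k$-way expansion} $\rho(k)$ is the minimum of $\max_i\Phi_G(S_i)$ over disjoint nonempty sets $S_1,\dots,S_k$. Note that $\rho(k)\le1$ and $\rho(2)=\Phi_G$.

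\begin{lemma}[Cheeger inequalities, \cite{Chu97,LOT14}]\label{lem:cheeger}
It holds that $\rho(k+1)\ge\lambda_{k+1}/2$. Moreover, $\lambda_2\ge\Phi_G^2/2$, also for graphs with loops.
\end{lemma}

Give $\R^V$ the inner product $\ip{f}{f'}_d\triangleq\sum_ud_uf(u)f'(u)$. Multiplying orthonormal eigenvectors by $\mathbf D^{-1/2}$ gives an orthonormal basis $\psi_1,\dots,\psi_n$ of this space, in which $\cE(f)=\sum_i\lambda_i\ip{f}{\psi_i}_d^2$. Let $F_k$ be the span of $\psi_1,\dots,\psi_k$. If $f^*$ is the orthogonal projection of $f$ onto $F_k$, then
\begin{equation}\label{eq:projection}
\lambda_{k+1}\cdot\|f-f^*\|_d^2\le\cE(f).
\end{equation}

For $f\colon V\to\R$, let $\Round(f)$ be the partition of $V$ by the value of $\lfloor f(u)+\theta\rfloor$, where $\theta$ is uniform in $[0,1)$. Then
\begin{equation}\label{eq:round}
\Pr[\Round(f)\text{ separates }u,v]=\min\{1,|f(u)-f(v)|\}.
\end{equation}
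Finally, let $X$ be a centred Gaussian with standard deviation at least $s$, where $0<s\le1$. Then $\Pr[|X|\ge s/2]\ge1-1/\sqrt{2\pi}>1/2$, and so
\begin{equation}\label{eq:gauss}
\E\min\{1,|X|\}\ge s/4 .
\end{equation}

\section{Hierarchical clustering from the degree sequence}\label{sec:degree}

In this section the vertices are ordered so that $d_{v_1}\ge\dots\ge d_{v_n}$. We bound $\OPT_G$ from below in terms of $\sum_jj\cdot d_{v_j}$, and then exhibit a tree whose cost is at most this sum.

\subsection{Lower bounding the optimal cost by the degrees}

At most $k$ parts of any partition have conductance below $\rho(k+1)$. We record this in a form that is used again in Section~\ref{sec:few}.

\begin{lemma}\label{lem:fewparts}
For every integer $t\ge0$, there is a partition $\cQ$ of weight $C_t$ with parts of size at most $\max\{t,1\}$, and a union $Z$ of parts of $\cQ$, such that
\[
|Z|\le kt\qquad\text{and}\qquad\rho(k+1)\cdot\vol(V\setminus Z)\le2C_t .
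\]
\end{lemma}

\begin{proof}
For $t=0$ take the partition into singletons and $Z=\emptyset$. For $t\ge1$, let $\cQ$ attain $C_t$, and let $Z$ be the union of its parts of conductance less than $\rho(k+1)$. There are at most $k$ such parts, so $|Z|\le kt$. Moreover, $2C_t=\sum_{P\in\cQ}\partial(P)\ge\rho(k+1)\vol(V\setminus Z)$.
\end{proof}

\begin{lemma}\label{lem:degreesum}
It holds that $\OPT_G\ge\frac{\rho(k+1)}{2k}\sum_{j=1}^nj\cdot d_{v_j}$.
\end{lemma}

\begin{proof}
If $|Z|\le kt$, then $\vol(V\setminus Z)\ge\sum_{j>kt}d_{v_j}$. Lemmas~\ref{lem:levels} and~\ref{lem:fewparts} therefore give
\[
2\cdot\OPT_G\ge\rho(k+1)\sum_{t\ge0}\sum_{j>kt}d_{v_j}=\rho(k+1)\sum_{j=1}^n\lceil j/k\rceil\, d_{v_j}.\qedhere
\]
\end{proof}

\subsection{The algorithm and its analysis}

The \emph{caterpillar} of an ordering of $V$ is the tree whose internal nodes are the prefixes of length at least two. The algorithm sorts the vertices and returns the caterpillar $\T_{\mathrm{cat}}$ of $v_1,\dots,v_n$. A tree built from the degree ordering was introduced in~\cite{MS21} for expanders. The point here is that this ordering also handles several clusters.

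\begin{theorem}\label{thm:degree}
The tree $\T_{\mathrm{cat}}$ can be built in $O(m+n\log n)$ time. For every $k$ with $\lambda_{k+1}>0$,
\[
\cost_G(\T_{\mathrm{cat}})\le\frac{2k}{\rho(k+1)}\cdot\OPT_G\le\frac{4k}{\lambda_{k+1}}\cdot\OPT_G .
\]
\end{theorem}

\begin{proof}
The running time is that of computing and sorting the degrees. For $i<j$ we have $|v_i\vee v_j|=j$. Charging each edge to its later endpoint gives $\cost_G(\T_{\mathrm{cat}})\le\sum_jj\cdot d_{v_j}$. Now apply Lemmas~\ref{lem:degreesum} and~\ref{lem:cheeger}.
\end{proof}

\begin{example}
Let $G$ be the disjoint union of $k$ unweighted cliques of size $s\ge2$. Then $\lambda_{k+1}\ge1$ and $\OPT_G=k(s^3-s)/3$~\cite{Das16}. Since $\max\{i,j\}\ge(i+j)/2$, every caterpillar costs at least $(s-1)n(n+1)/4\ge(k/2)\cdot\OPT_G$. Hence a ratio of $o(k)$ needs a different kind of tree.
\end{example}

\section{Hierarchical clustering for well-clustered graphs}\label{sec:main}

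This section proves the main theorem. Section~\ref{sec:separators} reduces the problem to one random partition per scale, and states the Covering Lemma. Sections~\ref{sec:algorithm} and~\ref{sec:analysis} present and analyse the algorithm, and Section~\ref{sec:covering} proves the Covering Lemma.

\subsection{Separators and the Covering Lemma}\label{sec:separators}

\begin{definition}[Separator]
A random partition $\cP$ of $V$ is a \emph{$(t,\beta)$-separator} if, for every $u\in V$, at most $2t$ vertices $v$ (including $u$) satisfy $\Pr[\cP\text{ separates }u,v]<\beta$.
\end{definition}

Algorithm~\ref{alg:tree} builds a tree from the top down, using one separator for each scale.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A sampler for a $(t,\beta)$-separator $\cP_t$, for every $t\in\cI$}
\KwOut{An \HC\ tree of $G$}
Let $\T$ consist of the single node $V$\;
\For{$t\in\cI$ in decreasing order}{
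 \While{some leaf of $\T$ has more than $4t$ vertices}{
  Draw a fresh sample $\cP$ of $\cP_t$\;
  Split every leaf with more than $4t$ vertices into its nonempty intersections with the parts of $\cP$, which become its children if there are at least two\;
 }
}
Split the remaining leaves into singletons, and refine $\T$ arbitrarily to a binary tree\;
\Return $\T$\;
\caption{\texttt{BuildTree}}\label{alg:tree}
\end{algorithm}

\begin{lemma}\label{lem:tree}
Algorithm~\ref{alg:tree} draws $O(\beta^{-1}\log^2n)$ samples in expectation, and its output satisfies
\[
\E[\cost_G(\T)]\le2\cdot\OPT_G+\frac{32}{\beta}\sum_{t\in\cI}t\cdot\E[w(\cP_t)].
\]
\end{lemma}

\begin{proof}
At the start of phase $t$ every leaf has at most $8t$ vertices. Condition on the tree at that moment, and fix a vertex $u$. Let $X_i$ be the event that the leaf containing $u$ still has more than $4t$ vertices after $i$ rounds of this phase. Call $v$ \emph{far} if $\cP_t$ separates $u$ and $v$ with probability at least $\beta$.

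If $X_i$ occurs, then each of the first $i$ samples was applied to the leaf containing $u$. Hence more than $2t$ far vertices of its initial leaf were separated from $u$ by none of these samples. The expected number of such vertices is at most $8t(1-\beta)^i$, so Markov's inequality gives $\Pr[X_i]\le4(1-\beta)^i$. By a union bound over $u$, the phase lasts $O(\beta^{-1}\log n)$ rounds in expectation.

An edge $\{u,v\}$ is cut in round $i+1$ only if $X_i$ occurs and the sample of that round separates $u$ and $v$. These two events are independent. Summing over $i\ge0$, the edge is cut in phase $t$ with probability at most $(4/\beta)\Pr[\cP_t\text{ separates }u,v]$, and in that case $|u\vee v|\le8t$. An edge that survives all phases has $|u\vee v|\le4$. Such edges cost at most $4C_0=2(C_0+C_1)\le2\cdot\OPT_G$ in total.
\end{proof}

It remains to find separators with constant $\beta$ and with expected weight comparable to $C_t$. We use the following relaxation, in which $\delta(u,v)\triangleq1-\ip{x_u}{x_v}=\frac12\|x_u-x_v\|^2$:
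\begin{equation}\label{eq:sdp}
\begin{aligned}
\text{minimise}\quad&\textstyle\sigma\triangleq\sum_{\{u,v\}\in E}w_{uv}\,\delta(u,v)\\
\text{subject to}\quad&\|x_u\|=1,\quad\ip{x_u}{x_v}\ge0&&\text{for all }u,v,\\
&\delta(u,v)\le\delta(u,a)+\delta(a,v)&&\text{for all }u,v,a,\\
&\textstyle\sum_{v\in V}\ip{x_u}{x_v}\le t&&\text{for all }u.
\end{aligned}
\end{equation}
Its optimum is at most $C_t$: assign orthonormal vectors to the parts of a partition attaining $C_t$. We write $\delta(u,N)\triangleq\min_{a\in N}\delta(u,a)$, and fix for the rest of this section
\[
\eps\triangleq\frac1{100},\qquad p\triangleq\left\lceil\frac{\ln(4k)}{\eps}\right\rceil,\qquad\tau\triangleq\sqrt{2\ln(16k)},\qquad L\triangleq\frac{2(\tau+1)}{\eps}.
\]
The eigenvalue $\lambda_{k+1}$ enters the analysis only through the next lemma.

\begin{lemma}[Covering Lemma]\label{lem:cover}
Suppose that $\lambda_{k+1}>0$. Given a feasible solution of~\eqref{eq:sdp} of value $\sigma$, one can find in polynomial time a set $N\subseteq V$ with $1\le|N|\le4k$ such that $B\triangleq\{u:\delta(u,N)>\eps\}$ satisfies
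\[
\vol(B)\le\frac{4p\,\sigma}{\lambda_{k+1}} .
\]
\end{lemma}

\subsection{The algorithm}\label{sec:algorithm}

Given a solution of~\eqref{eq:sdp} and the set $N$, let $r_u\triangleq\max\{0,\delta(u,N)-\eps\}$. For a standard Gaussian vector $g$, define
\begin{equation}\label{eq:functions}
h(u)\triangleq\max_{a\in N}\big\{\ip{g}{x_a}-L\cdot\delta(u,a)\big\},\qquad f(u)\triangleq r_u\cdot\ip{g}{x_u}.
\end{equation}
The function $h$ is the Lipschitz envelope of the Gaussian projection of $N$, and it separates distant vertices that are both close to $N$. The function $f$ separates all other distant pairs. It may cut an edge with probability of order $\sqrt{\delta(u,v)}$ rather than $\delta(u,v)$, but only inside $B$, whose volume is small.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A graph $G$ and an integer $k$ with $\lambda_{k+1}>0$}
\KwOut{An \HC\ tree of $G$}
\For{$t\in\cI$}{
 Solve~\eqref{eq:sdp}, and compute the set $N$ of Lemma~\ref{lem:cover}\;
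 Define a sampler for $\cP_t$: draw $g$, and return the common refinement of $\Round(h)$ and $\Round(f)$, with $h$ and $f$ as in~\eqref{eq:functions}\;
}
\Return $\texttt{BuildTree}\big((\cP_t)_{t\in\cI}\big)$\;
\caption{\texttt{CoverRound}$(G,k)$}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $G$ be a weighted graph, and let $1\le k<n$ satisfy $\lambda_{k+1}>0$. Algorithm~\ref{alg:main} runs in expected $\poly(n)$ time, and returns an \HC\ tree $\T$ with
\[
\E[\cost_G(\T)]=O\left(\sqrt{\frac{\log(k+1)}{\lambda_{k+1}}}\right)\cdot\OPT_G .
\]
\end{theorem}

Running the algorithm for every $k$ and keeping the cheapest tree achieves the minimum of these bounds. The theorem also has a combinatorial form, in which nothing is assumed about the edges between the clusters beyond their effect on the degrees.

\begin{corollary}\label{cor:inner}
Suppose that $V$ has a partition $P_1,\dots,P_k$ with $\Phi_{G\{P_i\}}\ge\varphi>0$ for all $i$. Then an $O(\sqrt{\log(k+1)}/\varphi)$-approximate \HC\ tree can be found in randomised polynomial time, without knowledge of the partition.
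\end{corollary}

\begin{proof}
The functions $y$ with $\sum_{u\in P_i}d_uy(u)=0$ for all $i$ form a subspace of codimension $k$. Applying Lemma~\ref{lem:cheeger} to each $G\{P_i\}$ gives $\cE(y)\ge(\varphi^2/2)\|y\|_d^2$ on this subspace. Hence $\lambda_{k+1}\ge\varphi^2/2$ by the Courant--Fischer theorem, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Analysis of the algorithm}\label{sec:analysis}

Fix $t\in\cI$. We first bound the weight of $\cP_t$, and then show that it is a separator.

\begin{lemma}\label{lem:weight}
It holds that $\E[w(\cP_t)]\le\big(L+1+2\sqrt{p/\lambda_{k+1}}\big)\cdot\sigma$.
\end{lemma}

\begin{proof}
By the triangle inequality, $h$ is a maximum of functions that are $L$-Lipschitz with respect to $\delta$. Hence $|h(u)-h(v)|\le L\cdot\delta(u,v)$, and by~\eqref{eq:round} the expected weight of $\Round(h)$ is at most $L\sigma$.

The difference $f(u)-f(v)$ is a centred Gaussian of variance
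\begin{equation}\label{eq:variance}
\|r_ux_u-r_vx_v\|^2=(r_u-r_v)^2+2r_ur_v\,\delta(u,v).
\end{equation}
We have $|r_u-r_v|\le\delta(u,v)$ and $0\le r_u\le1$, and $r_u=0$ outside $B$. Therefore
\[
\E|f(u)-f(v)|\le\delta(u,v)+\sqrt{2\delta(u,v)}\cdot\one[u,v\in B].
\]
The edges inside $B$ weigh at most $\vol(B)/2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:cover}, the expected weight of $\Round(f)$ is at most
\[
\sigma+\sqrt{\vol(B)\cdot\sigma}\le\sigma+2\sigma\sqrt{p/\lambda_{k+1}} .
\]
The weight of a common refinement is at most the sum of the two weights.
\end{proof}

The next lemma plays the role of the structure theorem of~\cite{ARV09}. The idea of its proof is that the maximum defining $h(u)$ is attained close to $u$, so the gradient of $h(u)$ with respect to $g$ is close to $x_u$.

\begin{lemma}\label{lem:envelope}
Suppose that $\delta(u,v)\ge1/2$, $\delta(u,N)\le2\eps$ and $\delta(v,N)\le2\eps$. Then
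\[
\Pr\big[|h(u)-h(v)|\ge1/4\big]\ge1/10 .
\]
\end{lemma}

\begin{proof}
We have $\|x_u-x_v\|\ge1$. Let $e$ be the unit vector in the direction of $x_u-x_v$, and write $g=g'+\xi e$, where $g'\perp e$ and $\xi$ is a standard Gaussian independent of $g'$. Each $\ip{g'}{x_a}$ is a centred Gaussian of variance at most one. So with probability at least $1-4k\cdot2\exp(-\tau^2/2)=1/2$, we have $|\ip{g'}{x_a}|\le\tau$ for all $a\in N$. Fix such a $g'$.

Let $\xi\in[-1,1]$, so that $|\ip{g}{x_a}|\le\tau+1$ for all $a\in N$. Suppose that $a$ attains the maximum defining $h(u)$. Comparing $a$ with a point of $N$ nearest to $u$ gives
\[
L\cdot\delta(u,a)\le2\eps L+2(\tau+1)=3\eps L .
\]
Thus $\|x_a-x_u\|\le\sqrt{6\eps}<1/4$. In the same way, $\|x_b-x_v\|<1/4$ for every $b$ that attains the maximum defining $h(v)$.

As a function of $\xi\in[-1,1]$, the difference $h(u)-h(v)$ is continuous and piecewise linear. On each piece, for some maximisers $a$ and $b$ as above, its slope is
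\[
\ip{e}{x_a-x_b}\ge\|x_u-x_v\|-\tfrac14-\tfrac14\ge\tfrac12 .
\]
Consequently the values $\xi\in[-1,1]$ with $|h(u)-h(v)|<1/4$ lie in an interval of length at most one. The rest of $[-1,1]$ has length at least one, and the Gaussian density there is at least $\exp(-1/2)/\sqrt{2\pi}>1/5$. The probability in the statement is therefore at least $\frac12\cdot\frac15$.
\end{proof}

\begin{lemma}\label{lem:separates}
The partition $\cP_t$ is a $(t,1/500)$-separator.
\end{lemma}

\begin{proof}
Fix $u$. The inner products $\ip{x_u}{x_v}$ are non-negative and sum to at most $t$, so at most $2t$ vertices $v$ have $\delta(u,v)<1/2$. Let $\delta(u,v)\ge1/2$.

If $r_u,r_v\le\eps$, then Lemma~\ref{lem:envelope} and~\eqref{eq:round} show that $\Round(h)$ separates $u$ and $v$ with probability at least $1/40$. Otherwise the variance in~\eqref{eq:variance} is at least
\[
r_u^2-r_ur_v+r_v^2\ge\tfrac34\max\{r_u,r_v\}^2\ge(4\eps/5)^2 .
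\]
By~\eqref{eq:round} and~\eqref{eq:gauss}, $\Round(f)$ then separates $u$ and $v$ with probability at least $\eps/5=1/500$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha\triangleq L+1+2\sqrt{p/\lambda_{k+1}}$. Since $\lambda_{k+1}\le2$, we have $\alpha=O\big(\sqrt{\log(k+1)/\lambda_{k+1}}\big)$. Lemma~\ref{lem:weight} gives $\E[w(\cP_t)]\le\alpha C_t$ for every $t\in\cI$. By Lemmas~\ref{lem:tree} and~\ref{lem:separates},
\[
\E[\cost_G(\T)]\le2\cdot\OPT_G+O(\alpha)\sum_{t\in\cI}t\cdot C_t=O(\alpha)\cdot\OPT_G,
\]
where the last step is Lemma~\ref{lem:levels} with $k=1$. The algorithm solves $O(\log n)$ programs of polynomial size, and draws $O(\log^2n)$ samples in expectation.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}\label{sec:covering}

We use the standard device of tensor powers to make distant points almost orthogonal, at the price of a factor $p$ in the energy. Most of the resulting vectors are close to a $k$-dimensional subspace, and only $O(k)$ almost orthogonal vectors can be close to such a subspace.

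\begin{proof}[Proof of Lemma~\ref{lem:cover}]
The matrix with entries $\ip{x_u}{x_v}^p$ is the Gram matrix of the vectors $x_u^{\otimes p}$. Factorising it gives, in polynomial time, unit vectors $y_u\in\R^n$ with $\ip{y_u}{y_v}=(1-\delta(u,v))^p$. Bernoulli's inequality gives $\|y_u-y_v\|^2\le2p\,\delta(u,v)$, so $\cE(y)\le2p\sigma$.

Project each coordinate of $y$ onto $F_k$. The result is $y^*_u=\sum_{i\le k}\psi_i(u)c_i$, where $c_i\triangleq\sum_vd_v\psi_i(v)y_v$. Let $\Pi$ be the orthogonal projection of $\R^n$ onto the span of $c_1,\dots,c_k$. Summing~\eqref{eq:projection} over the coordinates, we obtain
\[
\sum_ud_u\big(1-\|\Pi y_u\|^2\big)\le\sum_ud_u\|y_u-y_u^*\|^2\le\frac{2p\sigma}{\lambda_{k+1}} .
\]
Hence the set $U\triangleq\{u:\|\Pi y_u\|^2\ge1/2\}$ satisfies $\vol(V\setminus U)\le4p\sigma/\lambda_{k+1}$.

If $U$ is empty, let $N$ consist of any one vertex. Otherwise choose greedily a maximal set $N\subseteq U$ whose pairwise $\delta$-distances exceed $\eps$. In both cases $B\subseteq V\setminus U$, which proves the bound on $\vol(B)$.

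Suppose that $N$ has a subset $N'$ of size $4k$. Distinct $a,b\in N'$ satisfy $0\le\ip{y_a}{y_b}\le(1-\eps)^p\le1/(4k)$. So every row of the Gram matrix of $(y_a)_{a\in N'}$ sums to less than $2$, and its largest eigenvalue is less than $2$. The matrix $Y\triangleq\sum_{a\in N'}y_ay_a^{\top}$ has the same nonzero eigenvalues. As $\Pi$ has rank at most $k$,
\[
2k\le\sum_{a\in N'}\|\Pi y_a\|^2=\tr(\Pi Y)<2k,
\]
a contradiction. Thus $|N|<4k$.
\end{proof}

\section{Hierarchical clustering for graphs with few clusters}\label{sec:few}

We now remove the factor $\sqrt{\log k}$, at the cost of a running time exponential in $k$. The algorithm lists $2^{O(k)}$ candidate cuts, and uses a semidefinite program only to describe how an optimal partition differs from them.

\subsection{Candidate cuts}

The next lemma says that every cut is close in volume to a candidate of comparable weight. It refines subspace enumeration~\cite{Kol11,ABS15}, and is proved in Section~\ref{sec:list}.

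\begin{lemma}[Candidate Lemma]\label{lem:list}
Suppose that $\lambda_{k+1}>0$. In $2^{O(k)}\poly(n)$ time one can sample a family $\cA$ of at most $2^{6k}$ subsets of $V$ such that, for every fixed $S\subseteq V$,
\[
\E\Big[\min_{A\in\cA}\big\{\partial(A)+\lambda_{k+1}\cdot\vol(A\triangle S)\big\}\Big]\le41\cdot\partial(S).
\]
\end{lemma}

\subsection{The algorithm}

The algorithm \texttt{ListRound}$(G,\cA,\gamma)$ takes a nonempty family $\cA$ of subsets of $V$ and a number $\gamma\in(0,2]$. For each $t\in\cI$ it solves a program whose variables are a probability distribution $\pi$ on $\cA$ and vectors $(z_u)_{u\in V}$. Writing
\[
\Delta(u,v)\triangleq\sum_{A\in\cA}\pi_A\,|\one_A(u)-\one_A(v)|+\|z_u-z_v\|^2,
\]
the program is
\begin{equation}\label{eq:sdp2}
\begin{aligned}
\text{minimise}\quad&\sum_{A\in\cA}\pi_A\,\partial(A)+\cE(z)+\gamma\sum_{u\in V}d_u\|z_u\|^2\\
\text{subject to}\quad&\sum_{v\in V}\max\{0,1-2\Delta(u,v)\}\le t\qquad\text{for all }u.
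\end{aligned}
\end{equation}
With one auxiliary variable for each maximum, this is a semidefinite program of size $\poly(n,|\cA|)$. It is feasible, as one may take the $z_u$ orthonormal. Let $\nu_t$ be its optimum.

To sample $\cP_t$, draw $A\sim\pi$ and a standard Gaussian vector $g$, and set $f(u)\triangleq\|z_u\|\ip{g}{z_u}$. Then return the common refinement of $\{A,V\setminus A\}$ and $\Round(f)$. The algorithm outputs $\texttt{BuildTree}\big((\cP_t)_{t\in\cI}\big)$.

\begin{theorem}\label{thm:few}
Let $G$ be a weighted graph, and let $1\le k<n$ satisfy $\lambda_{k+1}>0$.
\begin{enumerate}
\item An \HC\ tree of expected cost $O\big(1/\sqrt{\lambda_{k+1}}\big)\cdot\OPT_G$ can be found in expected $2^{O(k)}\poly(n)$ time.
\item An \HC\ tree of expected cost $O\big(k/\sqrt{\rho(k+1)}\big)\cdot\OPT_G$ can be found in expected $\poly(n)$ time. For $k=1$ the ratio is $O(1/\sqrt{\Phi_G})$.
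\end{enumerate}
\end{theorem}

\subsection{Analysis of the algorithm}

The rounding of the vectors $z_u$ is a vector form of the squaring step in the proof of Cheeger's inequality.

\begin{lemma}\label{lem:listround}
The output $\T$ of \emph{\texttt{ListRound}}$(G,\cA,\gamma)$ satisfies
\[
\E[\cost_G(\T)]\le2\cdot\OPT_G+O(1/\sqrt\gamma)\sum_{t\in\cI}t\cdot\nu_t .
\]
\end{lemma}

\begin{proof}
For a vector $a$ write $\hat a\triangleq\|a\|\,a$. For any two vectors,
\[
\hat a-\hat b=\frac{\|a\|+\|b\|}{2}(a-b)+\frac{\|a\|-\|b\|}{2}(a+b).
\]
The second term has norm at most that of the first. Its inner product with $a-b$ is $\frac12(\|a\|-\|b\|)(\|a\|^2-\|b\|^2)\ge0$. Together with $\|a\|+\|b\|\ge\|a-b\|$, this gives
\begin{equation}\label{eq:mazur}
\tfrac12\|a-b\|^2\le\|\hat a-\hat b\|\le(\|a\|+\|b\|)\,\|a-b\| .
\end{equation}
Note that $f(u)-f(v)$ is a centred Gaussian with standard deviation $\|\hat z_u-\hat z_v\|$.

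Fix $t$ and $u$. By the constraint of~\eqref{eq:sdp2}, at most $2t$ vertices $v$ have $\Delta(u,v)<1/4$. For any other $v$, either $\{A,V\setminus A\}$ separates $u$ and $v$ with probability at least $1/8$, or $\|z_u-z_v\|^2\ge1/8$. In the second case $\|\hat z_u-\hat z_v\|\ge1/16$, and by~\eqref{eq:gauss} the partition $\Round(f)$ separates them with probability at least $1/64$. So $\cP_t$ is a $(t,1/64)$-separator.

Let $D\triangleq\sum_ud_u\|z_u\|^2$. By~\eqref{eq:mazur} and the Cauchy--Schwarz inequality, the expected weight of $\Round(f)$ is at most
\[
\sum_{\{u,v\}\in E}w_{uv}(\|z_u\|+\|z_v\|)\|z_u-z_v\|\le\sqrt{2D\cdot\cE(z)}\le\sqrt{2/\gamma}\,\big(\cE(z)+\gamma D\big).
\]
As $\gamma\le2$, it follows that $\E[w(\cP_t)]\le\sqrt{2/\gamma}\cdot\nu_t$. Lemma~\ref{lem:tree} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
For the first statement, take $\gamma=\lambda_{k+1}$ and the family $\cA$ of Lemma~\ref{lem:list}. Fix $t\in\cI$ and a partition $\cQ$ attaining $C_t$. Let $S$ be the union of a uniformly random subfamily of $\cQ$, chosen independently of $\cA$, so that $\E[\partial(S)]=C_t/2$. Let $A_S\in\cA$ attain the minimum in Lemma~\ref{lem:list}, and put $R_S\triangleq A_S\triangle S$.

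For fixed $\cA$ we construct a solution of~\eqref{eq:sdp2}. Let $\pi$ be the distribution of $A_S$, and choose vectors with $\ip{z_u}{z_v}=\E_S[\one_{R_S}(u)\one_{R_S}(v)]$. Then $\|z_u-z_v\|^2$ is the probability that $R_S$ contains exactly one of $u$ and $v$. Since $S=A_S\triangle R_S$, every pair separated by $S$ is separated by $A_S$ or by $R_S$. Hence $\Delta(u,v)\ge1/2$ whenever $\cQ$ separates $u$ and $v$, and the solution is feasible. Using $\partial(R_S)\le\partial(A_S)+\partial(S)$, we get
\[
\nu_t\le\E_S\big[\partial(A_S)+\partial(R_S)+\gamma\,\vol(R_S)\big]\le\E_S\big[\partial(S)+2\big(\partial(A_S)+\gamma\,\vol(R_S)\big)\big].
\]
Taking the expectation over $\cA$ gives $\E[\nu_t]\le83\,C_t/2$. The first statement now follows from Lemmas~\ref{lem:listround} and~\ref{lem:levels}.

For the second statement, take $\cA=\{\emptyset\}$. Run the algorithm with $\gamma=2^{-i}$ for every integer $0\le i\le\lceil\log_2(\vol(V)/w_{\min})\rceil$, where $w_{\min}$ is the least edge weight, and keep the cheapest tree. Since $\rho(k+1)$ is positive, it lies in $[w_{\min}/\vol(V),1]$. So one run has $\rho(k+1)/2\le\gamma\le\rho(k+1)$, and we analyse that run.

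Fix $t\in\cI$, and let $\cQ$ and $Z$ be given by Lemma~\ref{lem:fewparts} with $s\triangleq\lfloor t/k\rfloor$ in place of $t$. The set $Z$ and all parts of $\cQ$ have at most $t$ vertices. Set $z_u=0$ on $Z$, and assign orthonormal vectors to the parts outside $Z$. Then $\Delta(u,v)\ge1$ unless $u$ and $v$ both lie in $Z$ or in the same part, so this solution is feasible. Its value is at most $2C_s+\gamma\,\vol(V\setminus Z)\le4C_s$. Lemma~\ref{lem:levels} gives $\sum_{t\in\cI}t\cdot\nu_t\le8k\cdot\OPT_G$, and Lemma~\ref{lem:listround} finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:list}}\label{sec:list}

By~\eqref{eq:projection}, the function $\one_S$ is close to $F_k$. We recover a good approximation in $F_k$ from only $6k$ of its values, and then try all possibilities for these values. That $O(k)$ values suffice for least-squares regression is known~\cite{CP19,CD23}. We include a proof of the form we need, which is a randomised version of the lower barrier argument of Batson, Spielman and Srivastava~\cite{BSS12}.

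\begin{claim}\label{claim:sample}
Let $(a_u)_{u\in V}$ be vectors in $\R^k$ with $\sum_ua_ua_u^\top=\mathbf I$. In polynomial time one can sample weights $s_u\ge0$, at most $6k$ of them nonzero, such that $\sum_us_ua_ua_u^\top\succeq\mathbf I$ always, and $\E[s_u]\le4$ for every $u$.
\end{claim}

\begin{proof}
Start with $s=0$ and $M=3k\,\mathbf I$. We perform $6k$ steps, maintaining $M\succ0$ and $\tr M^{-1}=1/3$. In each step the eigenvalues $\mu_i$ of $M$ are at least $3$, so $K\triangleq M-\mathbf I$ is positive definite. Moreover,
\[
\tr K^{-1}\le\tfrac32\tr M^{-1}=\tfrac12,\qquad0<\kappa\triangleq\tr K^{-1}-\tr M^{-1}=\sum_i\frac1{\mu_i(\mu_i-1)}\le\tr K^{-2}.
\]
Let $\ell_u\triangleq a_u^\top K^{-2}a_u/\kappa-a_u^\top K^{-1}a_u$. Then $\sum_u\ell_u=(\tr K^{-2})/\kappa-\tr K^{-1}\ge1/2$. Among the vertices with $\ell_u>0$, pick $u$ with probability proportional to $\ell_u$; this probability is at most $2\ell_u$. Add $1/(3k\ell_u)$ to $s_u$, and replace $M$ by $K+a_ua_u^\top/\ell_u$. By the Sherman--Morrison formula, the trace of the new inverse is
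\[
\tr K^{-1}-\frac{a_u^\top K^{-2}a_u}{\ell_u+a_u^\top K^{-1}a_u}=\tr K^{-1}-\kappa=\frac13,
\]
so the invariant is preserved.

In each step every weight grows by at most $2/(3k)$ in expectation, which gives $\E[s_u]\le4$. At the end, $0\prec M=3k\,\mathbf I-6k\,\mathbf I+3k\sum_us_ua_ua_u^\top$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Write $\lambda=\lambda_{k+1}$. Apply Claim~\ref{claim:sample} to $a_u=\sqrt{d_u}\,(\psi_1(u),\dots,\psi_k(u))^\top$, let $X$ be the support of the weights, and put $\|y\|_s^2\triangleq\sum_us_ud_uy(u)^2$. Then $\|y\|_d\le\|y\|_s$ for all $y\in F_k$, and $\E\|y\|_s^2\le4\|y\|_d^2$ for every fixed $y\in\R^V$.

For each $X'\subseteq X$ we add one set to $\cA$. Let $\tilde y\in F_k$ minimise $\|\tilde y-\one_{X'}\|_s$, and let $A_0\triangleq\{u:\tilde y(u)\ge1/2\}$. Add to $\cA$ a set $A\subseteq V$ that minimises
\[
\partial(A)+\lambda\cdot\vol(A\triangle A_0).
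\]
This takes one minimum cut computation, as in flow-based cut improvement~\cite{AL08}: join each $u\in A_0$ to a source and each $u\notin A_0$ to a sink, with capacity $\lambda d_u$.

Fix $S$, and consider $X'=S\cap X$. Let $y^*$ be the projection of $\one_S$ onto $F_k$ with respect to $\|\cdot\|_d$, and let $r\triangleq\one_S-y^*$. By~\eqref{eq:projection}, $\|r\|_d^2\le\partial(S)/\lambda$. The functions $\one_{X'}$ and $\one_S$ agree on $X$, so $\tilde y-y^*$ is the projection of $r$ onto $F_k$ with respect to $\|\cdot\|_s$. Hence $\|\tilde y-y^*\|_d\le\|\tilde y-y^*\|_s\le\|r\|_s$, and
\[
\E\|\tilde y-\one_S\|_d^2=\|r\|_d^2+\E\|\tilde y-y^*\|_d^2\le5\,\partial(S)/\lambda .
\]
Every $u\in A_0\triangle S$ has $|\tilde y(u)-\one_S(u)|\ge1/2$, so $\lambda\,\E[\vol(A_0\triangle S)]\le20\,\partial(S)$. Finally, comparing $A$ with $S$ in the minimisation above gives
\[
\partial(A)+\lambda\,\vol(A\triangle S)\le\partial(A)+\lambda\,\vol(A\triangle A_0)+\lambda\,\vol(A_0\triangle S)\le\partial(S)+2\lambda\,\vol(A_0\triangle S).
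\]
The expectation of the right-hand side is at most $41\,\partial(S)$.
\end{proof}

\section{Hardness for well-clustered graphs}\label{sec:hard}

We now show that the factor $1/\sqrt{\lambda_{k+1}}$ is necessary, even when there are no edges between the clusters.

\begin{theorem}\label{thm:hard}
Assume \SSEH. There are absolute constants $c,\lambda_0>0$ such that, for every fixed $k\ge1$ and $\lambda\in(0,\lambda_0)$, it is \textsf{NP}-hard to approximate $\OPT_G$ within a factor $c/\sqrt\lambda$ on graphs with $\lambda_k=0$ and $\lambda_{k+1}\ge\lambda$.
\end{theorem}

These graphs have $\rho(k+1)\ge\lambda/2$. So, under \SSEH\ and $\mathsf{NP}\not\subseteq\mathsf{BPP}$, the square-root dependence on $\lambda_{k+1}$ and on $\rho(k+1)$ in Theorems~\ref{thm:main} and~\ref{thm:few} cannot be improved.

Like the hardness proof of~\cite{CC17}, ours starts from a theorem of Raghavendra, Steurer and Tulsiani. An instance is a symmetric non-negative matrix $(W_{uv})_{u,v\in U}$ whose entries sum to one. Let $\mu(u)\triangleq\sum_vW_{uv}$, which we may assume positive, and let $\partial_W(S)\triangleq\sum_{u\in S,v\notin S}W_{uv}$.

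\begin{lemma}[\cite{RST12}, Theorem~3.5]\label{lem:rst}
Assume \SSEH. There is a constant $c_1>0$ such that, for every sufficiently small $\eta>0$ and every integer $q\ge2$, it is \textsf{NP}-hard to distinguish the following cases.
\begin{description}
\item[Yes:] $U$ has a partition $S_1,\dots,S_q$ with $\mu(S_i)=1/q$ and $\partial_W(S_i)\le2\eta/q$ for all $i$.
\item[No:] Every $S\subseteq U$ with $1/4\le\mu(S)\le3/4$ has $\partial_W(S)\ge c_1\sqrt\eta$.
\end{description}
\end{lemma}

The No case is stated in~\cite{RST12} as $\partial_W(S)\ge\Pr[X\ge\theta>Y]-\gamma$, for any prescribed $\gamma>0$. Here $X,Y$ are standard Gaussians of correlation $1-\eta/2$, and $\Pr[X\ge\theta]=\mu(S)$. For $\mu(S)\in[1/4,3/4]$ the probability $\Pr[X\ge\theta>Y]$ is $\Omega(\sqrt\eta)$, and we have taken $\gamma=\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
First let $k=1$. Choose a rational $\eta\in[2\lambda,3\lambda]$, and set $q\triangleq\lceil1/\eta\rceil$ and $K\triangleq100q|U|$. Replace each $u\in U$ by a set $V_u$ of $n_u\triangleq\lceil K\mu(u)\rceil$ vertices. Their union $V$ has size $n\in[K,K+|U|]$. For $a\in V_u$ put $\mu'(a)\triangleq\mu(u)/n_u$, so that $\mu'$ is a probability distribution on $V$. Define $G$ by
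\[
w_{ab}\triangleq\frac{W_{uv}}{n_un_v}+\eta\,\mu'(a)\mu'(b)\qquad\text{for distinct }a\in V_u,\ b\in V_v .
\]
Then $d_a\le(1+\eta)\mu'(a)\le2\mu'(a)$, and the total edge weight is at most one.

\paragraph{The spectral gap.} Keeping only the second term of each weight, every $y\in\R^V$ satisfies
\[
\cE(y)\ge\eta\min_{\theta\in\R}\sum_a\mu'(a)(y(a)-\theta)^2\ge\frac\eta2\min_{\theta\in\R}\sum_ad_a(y(a)-\theta)^2 .
\]
Thus $\lambda_2\ge\eta/2\ge\lambda$.

\paragraph{The Yes case.} The sets $\bigcup_{u\in S_i}V_u$ have at most $K/q+|U|\le2\eta n$ vertices each, and the edges between them weigh at most $\eta+\eta/2$. A tree that has these sets as nodes costs at most $\frac32\eta n+2\eta n\le4\eta n$.

\paragraph{The No case.} In an optimal tree, descend from the root to the larger child until reaching a node $A$ with $|A|\le2n/3$. Then $|A|>n/3$, and the parent of $A$ has more than $2n/3$ leaves. Hence $\OPT_G\ge(2n/3)\,\partial(A)$. Let $y_u\triangleq|A\cap V_u|/n_u$ and $S\triangleq\{u:y_u\ge1/2\}$. We have
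\[
2\,\partial(A)\ge\sum_{u,v\in U}W_{uv}\big[y_u(1-y_v)+y_v(1-y_u)\big].
\]
The bracket is a convex combination of $y_u$ and $1-y_u$, so it is at least $|y_u-\one_S(u)|$. It also equals $\frac12-2(y_u-\frac12)(y_v-\frac12)$, so it is at least $1/2$ when exactly one of $u,v$ lies in $S$. Therefore
\begin{equation}\label{eq:threshold}
2\,\partial(A)\ge\sum_u\mu(u)\,|y_u-\one_S(u)|\qquad\text{and}\qquad2\,\partial(A)\ge\partial_W(S).
\end{equation}
Since $|A|=\sum_un_uy_u$, the sum $\sum_u\mu(u)y_u$ lies between $(|A|-|U|)/K\ge0.32$ and $|A|/K\le0.68$. If $\partial(A)\le1/40$, the first inequality in~\eqref{eq:threshold} gives $\mu(S)\in[1/4,3/4]$, and the second gives $\partial(A)\ge c_1\sqrt\eta/2$. For small $\eta$ the same bound holds trivially if $\partial(A)>1/40$. So $\OPT_G\ge c_1\sqrt\eta\,n/3$.

\medskip
The two cases differ by a factor $c_1/(12\sqrt\eta)=\Omega(1/\sqrt\lambda)$, which proves the theorem for $k=1$. For general $k$, take $k$ disjoint copies of $G$. This graph has $\lambda_k=0$ and $\lambda_{k+1}\ge\lambda$. Its optimal cost is $k\cdot\OPT_G$, because restricting a tree to one copy does not increase the cost of any edge in that copy, and optimal trees of the copies can be joined at no cost.
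\end{proof}

\section{Conclusion}\label{sec:conclusion}

A lower bound on $\lambda_{k+1}$ is by itself enough to approximate Dasgupta's cost within $O\big(\sqrt{\log(k+1)/\lambda_{k+1}}\big)$ in polynomial time. For every fixed $k$, the best ratio is $\Theta(1/\sqrt{\lambda_{k+1}})$ under \SSEH, with constants independent of $k$.

Two questions remain. First, we have not shown that the factor $\sqrt{\log k}$ is necessary in polynomial time. The case $k=n-1$ and the hardness result of~\cite{CC17} show only that some unbounded function of $k$ is needed under \SSEH. Second, all our algorithms except the degree ordering solve semidefinite programs, and we have not evaluated them experimentally. It would be useful to know whether the ratio of Theorem~\ref{thm:main} can be reached in nearly-linear time.

\end{document}
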